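\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}

\title{A Short Proof that Sparsity Matroids Admit\\ Constant-Time Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito, Tanigawa and Yoshida proved that the rank of the $(k,\ell)$-sparsity matroid of a bounded-degree graph can be approximated with a constant number of queries, and hence that $(k,\ell)$-fullness is testable. Their proof combines an analysis of matroid connectivity with a constant-time algorithm for maximum matching. We give a short, self-contained proof that uses neither. Delete the last edge of every small circuit, and let each remaining edge repeatedly shift weight away from an endpoint whose load exceeds $k$. The loads, capped at $k$ and averaged over time, add up to nearly the rank. The resulting query bounds imply the original ones. We also derive their tester for $(k,\ell)$-edge-connected-orientability without the augmentation theorem of Frank and Kir\'aly.
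\end{abstract}

\section{Introduction}\label{sec:intro}

A property tester inspects a small part of its input and tells inputs that have a property from inputs that are far from having it. This paper concerns two properties of graphs that Ito, Tanigawa and Yoshida~\cite{ITY} showed to be testable with a number of queries independent of the size of the graph.

Let $G=(V,E)$ be a graph on $n$ vertices, with no loops but possibly with parallel edges. Write $V(F)$ for the set of endpoints of the edges in $F\subseteq E$. For integers $0\le\ell<2k$, an edge set is \emph{$(k,\ell)$-sparse} if each of its non-empty subsets $F$ has at most $k|V(F)|-\ell$ edges. These sets are the independent sets of the \emph{sparsity matroid} $\calM_{k,\ell}(G)$ (see e.g.~\cite{LS08}), whose rank function we denote by $\rho_{k,\ell}$. The graph is \emph{$(k,\ell)$-full} if $\rho_{k,\ell}(E)=kn-\ell$. For example, $(k,k)$-fullness means having $k$ edge-disjoint spanning trees, and $(2,3)$-fullness means generic rigidity in the plane. The graph is \emph{$(k,\ell)$-edge-connected-orientable}, or \emph{$(k,\ell)$-ec-orientable}, if it has an orientation and a root such that every other vertex has $k$ arc-disjoint paths from the root and $\ell$ arc-disjoint paths to the root.

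We work in the \emph{bounded-degree model}~\cite{GR02}, with the conventions of~\cite{ITY}. All degrees are at most $d$, the algorithm knows $V$ and $d$, and a query reveals one entry of the incidence list of one vertex. For $0<\epsilon\le1$, a graph is \emph{$\epsilon$-far} from a property if at least $\epsilon dn/2$ edge insertions and deletions are needed to obtain the property; as in~\cite{ITY}, no degree bound is imposed on the edited graph. A \emph{tester} must accept graphs with the property and reject $\epsilon$-far graphs, in each case with probability at least $2/3$. We assume $d\ge2$. (For $d=1$, replace the base $d$ by $2$ in all bounds.)

The main theorem of~\cite{ITY} and the approximation result behind it take the following form here.

\begin{theorem}\label{thm:full}
For integers $0\le\ell<2k$, there is a tester for $(k,\ell)$-fullness that makes $d^{O(\lceil k/(\epsilon d)\rceil^2)}$ queries.
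\end{theorem}

\begin{theorem}\label{thm:rank}
For integers $0\le\ell<2k$ and any $\delta>0$, there is an algorithm that makes $d^{O(\lceil k/\delta\rceil^2)}$ queries and, with probability at least $3/4$, returns a number between $\rho_{k,\ell}(E)-\delta n$ and $\rho_{k,\ell}(E)$.
\end{theorem}

The second tester of~\cite{ITY} also has a short derivation.

\begin{theorem}\label{thm:orient}
For integers $k\ge1$ and $\ell\ge0$, there is a tester for $(k,\ell)$-ec-orientability that makes $d^{O(\lceil (k+\ell)/(\epsilon d)\rceil^2)}$ queries.
\end{theorem}

All implied constants are absolute. These statements imply Theorems~1.1, 4.8 and~1.2 of~\cite{ITY}, respectively. The bound there is $(k+d)^{O(1/\epsilon'^2)}(1/\epsilon')^{O(1/\epsilon')}$, where $1/\epsilon'$ equals $(k+d\ell)/\epsilon$, $(k+d\ell)/\delta$ and $\max\{dk/\epsilon,\ell/(d\epsilon)\}$ in the three cases.\footnote{Theorem~1.2 of~\cite{ITY} is printed with $\epsilon'=\max(\frac{\epsilon}{dk},\frac{d\epsilon}{\ell})$. Its proof needs $\epsilon'$ to be at most both quantities, so we read the maximum as a minimum.} We do not revisit the lower bounds of~\cite{ITY} for one-sided error.

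\paragraph{Related works}
The proof in~\cite{ITY} is the only one we know for general $k$ and $\ell$. It groups the edges into connected sets of the matroid by two nested search procedures, shows that searches from different edges agree, and replaces each small group by a base. It then passes to $\ell=0$, converts the rank into a matching number by Hall's theorem, and runs the matching algorithm of Yoshida, Yamamoto and Ito~\cite{YYI09} on a simulated auxiliary graph. That last step can now use the algorithm of Cohen and Roghani~\cite{CR26}, which for fixed $k$ and $d$ gives a better dependence on $\epsilon$ than ours. Our aim is a proof that needs no such subroutine.

From~\cite{ITY} we keep the idea that $\ell$ hardly matters once small circuits are gone. Our deletion rule is the cycle rule for minimum spanning trees~\cite{Tar83}, restricted to small circuits. Local reactions to overload, measured by the sum of capped loads, appear in the allocation algorithm of Agrawal, Zadimoghaddam and Mirrokni~\cite{AZM18}; Su and Vu~\cite{SV20} compute fractional orientations by a related iterative method. Our process is projected supergradient ascent. Its analysis applies the standard regret calculation~\cite{Zin03} to one edge at a time and ends with a threshold argument as in Charikar~\cite{Cha00}. Turning a local algorithm into an estimator by sampling is due to Parnas and Ron~\cite{PR07}. Everything we need from these sources is proved below.

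\paragraph{Organization and proof overview}
Section~\ref{sec:pre} records two standard facts about sparse sets. Section~\ref{sec:load} defines the weight-shifting process. Its value is nearly as large as any sparse set, and for every $X\subseteq V$ it is at most $k|X|$ plus the number of edges not inside $X$. In Section~\ref{sec:rank} we delete the last edge of each small circuit, after which these two bounds nearly meet. This gives Theorems~\ref{thm:full} and~\ref{thm:rank}. Section~\ref{sec:orient} deduces Theorem~\ref{thm:orient}.

\section{Preliminaries}\label{sec:pre}

For $F\subseteq E$ and $X\subseteq V$, let $F[X]$ be the set of edges of $F$ with both ends in $X$. Until the end of Section~\ref{sec:rank} we fix $0\le\ell<2k$, and \emph{sparse}, \emph{base} and \emph{circuit} refer to $\calM_{k,\ell}(G)$. Thus a circuit is a minimal non-sparse set. Put $f(F)=k|V(F)|-\ell$. A non-empty sparse set $F$ is \emph{tight} if $|F|=f(F)$. The next two lemmas are well known (cf.~\cite{LS08}).

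\begin{lemma}\label{lem:basic}
\begin{description}
\item[(i)] Every circuit $C$ forms a connected graph. For each $e\in C$, the set $C-e$ is tight and $V(C-e)=V(C)$.
\item[(ii)] The maximal tight subsets of a sparse set are pairwise disjoint.
\end{description}
\end{lemma}

\begin{proof}
(i) If $C$ split into two non-empty vertex-disjoint parts, both would be sparse, giving $|C|\le f(C)-\ell$. But $|C|>f(C)$. Next, $C-e\neq\emptyset$ because a single edge is sparse. Hence $f(C)\le|C-e|\le f(C-e)\le f(C)$, and equality holds throughout.

(ii) If two tight subsets $F,F'$ share an edge, then
\[
|F\cup F'|\ge f(F)+f(F')-f(F\cap F')\ge f(F\cup F'),
\]
since $V(F\cap F')\subseteq V(F)\cap V(F')$. So $F\cup F'$ is tight.
\end{proof}

The second lemma serves only to convert rank into distance.

\begin{lemma}\label{lem:distance}
If $n>2k$, then $G$ can be made $(k,\ell)$-full by adding $kn-\ell-\rho_{k,\ell}(E)$ edges.
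\end{lemma}

\begin{proof}
Start with $K_{2k-1}$ and join each further vertex to $k$ earlier ones. This graph has $kn-(2k-1)$ edges. Any $j\ge2$ of its vertices span at most $kj-(2k-1)$ edges: for $j=2$ or $j\le2k-1$ this number is at least $\binom j2$, and for larger $j$ we delete the latest vertex and use induction. As $\binom n2\ge kn$, we can add $2k-1-\ell$ more edges of $K_n$, obtaining a sparse set of size $kn-\ell$. So $G$ becomes full when all non-adjacent pairs are joined. Extend a base of $G$ to a base of this larger graph.
\end{proof}

\section{Bounding the rank by load balancing}\label{sec:load}

Fix an integer $q\ge1$, an order on $V$, and an edge set $F\subseteq E$. Each edge of $F$ divides one unit of weight between its two ends, in multiples of $1/q$. The \emph{load} of a vertex is the total weight placed on it, and a vertex is \emph{heavy} if its load exceeds $k$. At time $0$, each edge has all its weight on its smaller end. In each step, all edges apply the following rule simultaneously.
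\begin{quote}
If exactly one end is heavy and the edge has positive weight there, move weight $1/q$ from that end to the other.
\end{quote}
Let $L_s(v)$ be the load of $v$ at time $s$, and define
\[
a_F(v)=\frac1{q^2}\sum_{s=0}^{q^2-1}\min\{k,L_s(v)\},\qquad A(F)=\sum_{v\in V}a_F(v).
\]

\begin{lemma}\label{lem:load}
For every sparse set $B\subseteq F$ and every $X\subseteq V$,
\[
\Bigl(1-\frac1q\Bigr)|B|\;\le\;A(F)\;\le\;k|X|+|F\setminus F[X]|.
\]
\end{lemma}

\begin{proof}
At any time, each vertex of $X$ contributes at most $k$, and all the weight outside $X$ belongs to edges of $F\setminus F[X]$. This proves the upper bound.

For the lower bound, let $h_s(v)$ be $1$ if $v$ is heavy at time $s$ and $0$ otherwise. Let $w_s(e)\in[0,1]$ be the weight that $e$ has on heavy vertices at time $s$. Write $h(v)$ and $w(e)$ for the averages of these quantities over $0\le s<q^2$. Counting heavy and non-heavy vertices separately gives
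\begin{equation}\label{eq:value}
A(F)=k\sum_{v\in V}h(v)+\sum_{e\in F}(1-w(e)).
\end{equation}

Consider one edge $e=uv$. Let $x_s$ be its weight on $u$ at time $s$, and put $\Delta_s=h_s(u)-h_s(v)$. By the rule, $x_{s+1}$ is the point of $[0,1]$ nearest to $x_s-\Delta_s/q$. Hence $x_{s+1}^2\le(x_s-\Delta_s/q)^2$, and so
\[
w_s(e)-h_s(v)=x_s\Delta_s\le\frac q2\,(x_s^2-x_{s+1}^2)+\frac1{2q}.
\]
When we average over $0\le s<q^2$, the squares telescope, leaving $w(e)-h(v)\le1/q$. The same argument applies with $u$ and $v$ exchanged. Thus
\begin{equation}\label{eq:edge}
w(e)\le\min\{h(u),h(v)\}+\frac1q.
\end{equation}

Finally, let $Y_\theta=\{v\mid h(v)>\theta\}$. Since $B$ is sparse,
\begin{equation}\label{eq:level}
\sum_{uv\in B}\min\{h(u),h(v)\}=\int_0^1|B[Y_\theta]|\,d\theta\le\int_0^1k|Y_\theta|\,d\theta=k\sum_{v\in V}h(v).
\end{equation}
Drop the non-negative terms with $e\notin B$ from \eqref{eq:value}, and apply \eqref{eq:edge} and \eqref{eq:level}. The result is $A(F)\ge(1-1/q)|B|$.
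\end{proof}

\section{Approximating the rank of $\calM_{k,\ell}(G)$}\label{sec:rank}

Order the edges by their smaller end, breaking ties by position in the incidence list of that end. Call a circuit \emph{small} if it has at most $2q$ vertices, and let
\[
E'=\{e\in E\mid e\text{ is not the last edge of any small circuit of }\calM_{k,\ell}(G)\}.
\]

\begin{theorem}\label{thm:key}
$|A(E')-\rho_{k,\ell}(E)|\le kn/q$.
\end{theorem}

\begin{proof}
Let $B$ be the base chosen by the greedy algorithm in our edge order, so that $|B|=\rho_{k,\ell}(E)$. The last edge of a circuit is spanned by earlier edges and is never chosen. Hence $B\subseteq E'$, and Lemma~\ref{lem:load} gives
\begin{equation}\label{eq:lower}
A(E')\ge\Bigl(1-\frac1q\Bigr)|B|.
\end{equation}

Let $F_1,\dots,F_m$ be those maximal tight subsets of $B$ that have more than $2q$ vertices, and let $X=\bigcup_iV(F_i)$. Since $\ell<2k$, we have
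\[
|F_i|=k|V(F_i)|-\ell\ge\Bigl(1-\frac1q\Bigr)k|V(F_i)|.
\]
Each $e\in E'\setminus B$ lies in a circuit $C\subseteq B+e$. This circuit is not small, because all its edges are in $E'$. By Lemma~\ref{lem:basic}(i), $C-e$ is contained in some $F_i$, and both ends of $e$ lie in $X$. Therefore $E'\setminus E'[X]\subseteq B\setminus\bigcup_iF_i$. The $F_i$ are disjoint by Lemma~\ref{lem:basic}(ii), so
\begin{equation}\label{eq:upper}
\begin{split}
|B|&\ge\sum_i|F_i|+|E'\setminus E'[X]|\\
&\ge\Bigl(1-\frac1q\Bigr)\bigl(k|X|+|E'\setminus E'[X]|\bigr)\ge\Bigl(1-\frac1q\Bigr)A(E'),
\end{split}
\end{equation}
where the last step is Lemma~\ref{lem:load}. Both $|B|$ and $A(E')$ are at most $kn$, so \eqref{eq:lower} and \eqref{eq:upper} prove the theorem.
\end{proof}

It remains to estimate $A(E')$ by sampling, which Algorithm~\ref{alg:rank} does.

\begin{algorithm}[ht]
\caption{Approximating $\rho_{k,\ell}(E)$ within $\delta n$}\label{alg:rank}
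\begin{algorithmic}[1]
\STATE Set $q=\lceil4k/\delta\rceil$ and draw $q^2$ vertices independently and uniformly.
\STATE Compute $a_{E'}(v)$ for each drawn vertex $v$.
\STATE Let $Z$ be $n$ times the mean of these values.
\STATE \textbf{return} $Z-2kn/q$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
As $0\le a_{E'}(v)\le k$, the variable $Z$ has mean $A(E')$ and variance at most $(kn/q)^2/4$. By Chebyshev's inequality, $|Z-A(E')|\le kn/q$ with probability at least $3/4$. In that case Theorem~\ref{thm:key} puts the output between $\rho_{k,\ell}(E)-4kn/q$ and $\rho_{k,\ell}(E)$, and $4k/q\le\delta$.

Circuits are connected, so the incidence lists within distance $2q$ of $v$ determine the edges of $E'$ at $v$ and their initial weights. The weights on $v$ at time $s+1$ depend only on the weights on $v$ and its neighbors at time $s$. By induction, a breadth-first search from $v$ to depth $2q+q^2$ determines $a_{E'}(v)$. The $q^2$ searches take $d^{O(q^2)}$ queries in total.
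\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
If $n\le2k$, read the whole graph, using at most $2kd\le2d^2\lceil k/(\epsilon d)\rceil$ queries. Otherwise, run Algorithm~\ref{alg:rank} with $\delta=\epsilon d/4$, and accept if and only if the output is at least $kn-\ell-\epsilon dn/4$. A full graph has rank $kn-\ell$, while an $\epsilon$-far graph has rank at most $kn-\ell-\epsilon dn/2$ by Lemma~\ref{lem:distance}. In both cases the answer is correct with probability at least $3/4$.
\end{proof}

\section{Testing $(k,\ell)$-edge-connected-orientability}\label{sec:orient}

As in~\cite{ITY}, we test $(k,k)$-fullness and also search for small obstructions. The analysis there rests on the min--max augmentation theorem of Frank and Kir\'aly~\cite{FK03}. A rough bound on the number of added edges is enough, and the standard uncrossing of minimal sets provides one.

Reversing all arcs exchanges $k$ and $\ell$, so we may assume $k\ge\ell$. Write $\rho=\rho_{k,k}$. Let $d_G(X)$ be the number of edges with exactly one end in $X$. For a partition $\calP$ of $V$ into non-empty classes, let $d_G(\calP)$ be the number of edges joining different classes. We use two classical theorems, both also used in~\cite{ITY}.

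\begin{theorem}[Frank~\cite{Fra80}]\label{thm:frank}
For $k\ge\ell$, a graph $G$ is $(k,\ell)$-ec-orientable exactly when $d_G(\calP)\ge k(|\calP|-1)+\ell$ for all partitions $\calP$ of $V$ with at least two classes.
\end{theorem}

\begin{theorem}[Tutte~\cite{Tut61}, Nash-Williams~\cite{NW61}; rank form]\label{thm:tutte}
For every graph $G$, the rank $\rho(E)$ is the minimum of $d_G(\calP)+k(|V|-|\calP|)$ over all partitions $\calP$ of $V$.
\end{theorem}

Fix a vertex $r$, and for $X\subseteq V-r$ put
\[
b(X)=d_G(X)+\rho(E[X])-k|X|.
\]
(In the notation of~\cite{ITY}, $b=\ell-g_{k,\ell}$.) Call $X\subseteq V-r$ \emph{deficient} if $X\ne\emptyset$ and $b(X)<\ell$. For non-empty $X$, Theorem~\ref{thm:tutte} applied to the induced subgraph $G[X]$ gives
\begin{equation}\label{eq:b}
b(X)=\min\{d_G(\calP)-k(|\calP|-1)\mid\calP\text{ is a partition of }V,\ V\setminus X\in\calP\}.
\end{equation}
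By Theorem~\ref{thm:frank}, $G$ is therefore $(k,\ell)$-ec-orientable if and only if no set is deficient. Moreover,
\begin{equation}\label{eq:sub}
b(X\cap Y)+b(X\cup Y)\le b(X)+b(Y).
\end{equation}
Indeed, suppose that $m$ edges join $X\setminus Y$ to $Y\setminus X$. Passing from $X,Y$ to $X\cap Y,X\cup Y$ lowers the sum of the cut terms by $2m$. It raises the sum of the rank terms by at most $m$, because $\rho$ is submodular and $E[X\cup Y]$ has only $m$ edges outside $E[X]\cup E[Y]$.

For an integer $t\ge1$, let $W$ be the union of all deficient sets that have at most $t$ vertices and induce a connected subgraph.

\begin{lemma}\label{lem:augment}
Let $n>2k$ and $\eta=k(n-1)-\rho(E)$. Then $G$ can be made $(k,\ell)$-ec-orientable by adding at most $\eta+\ell(|W|+n/t)$ edges.
\end{lemma}

\begin{proof}
Since circuits are connected, $b(X)$ is the sum of the values of $b$ on the components of $G[X]$. As $\ell\ge0$, a deficient set has a deficient component, so it either meets $W$ or has more than $t$ vertices. Hence a family of disjoint deficient sets of $G$ has at most $|W|+n/t$ members.

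Add $\eta$ edges to make the graph $(k,k)$-full, using Lemma~\ref{lem:distance}. Then $b\ge0$ by Theorem~\ref{thm:tutte} and \eqref{eq:b}. Now suppose that, for some $0\le j<\ell$, the current graph has $b\ge j$ on all non-empty subsets of $V-r$. If two sets with $b=j$ intersect, then their intersection has $b=j$ by \eqref{eq:sub}. So the minimal non-empty sets with $b=j$ are disjoint. They are deficient in $G$, because adding edges never decreases $b$. Join one vertex of each to $r$. This adds at most $|W|+n/t$ edges, and every non-empty set with $b=j$ gains an edge in its cut. Thus $b\ge j+1$ on all non-empty subsets of $V-r$. After $\ell$ such stages, no deficient set remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
If $n\le2k$, read the whole graph. Otherwise set $t=\lceil8k/(\epsilon d)\rceil$. Run the tester of Theorem~\ref{thm:full} for $(k,k)$-fullness with parameter $\epsilon/2$, and draw $2t$ vertices independently and uniformly. Accept if and only if that tester accepts and no drawn vertex lies in $W$. A search to depth $t$ decides membership in $W$, so the number of queries is $d^{O(t^2)}$.

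A $(k,\ell)$-ec-orientable graph has $W=\emptyset$, and it is $(k,k)$-full by Theorems~\ref{thm:frank} and~\ref{thm:tutte}. It is therefore accepted with probability at least $2/3$. Now let $G$ be $\epsilon$-far. If $|W|\ge n/t$, the sample meets $W$ with probability at least $1-e^{-2}>2/3$. Otherwise Lemma~\ref{lem:augment} gives
\[
\eta\ge\frac{\epsilon dn}2-\frac{2\ell n}t\ge\frac{\epsilon dn}4.
\]
One edit raises the rank by at most one, so $G$ is $(\epsilon/2)$-far from $(k,k)$-fullness and is rejected with probability at least $2/3$.
\end{proof}

\section{Concluding Remarks}

In the proof of Theorem~\ref{thm:rank}, the degree bound is used only to count queries. Inequalities \eqref{eq:lower} and \eqref{eq:upper} hold in every graph. They express the rank, up to a factor $1-1/q$, as a sum over the vertices of quantities determined within distance $q^2+2q$. This radius does not depend on $k$, $\ell$ or the degrees.

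\end{document}
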